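\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\IR}{\int_{\R^2}}
\newcommand{\IQ}{\iint_{Q_T}}
\DeclareMathOperator{\Div}{div}

\title[A continuity equation with nonlocal Darcy law]{A short existence proof for a continuity equation with a Darcy law nonlocal in space and time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Caffarelli, Gualdani and Zamponi on global weak solutions of
\[
\pa_t u=\Div(u\na p),\qquad \pa_t p=-(-\Delta)^s p+u^\beta
\]
in the plane, for $\beta>1$ and $\frac1\beta<s<1$. We use a single approximation, which is solved by the contraction principle. Compactness of the density comes from comparing a solution with its own translates, and no compensated compactness is needed. The comparison also shows that the density has fractional regularity in space.
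\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the Cauchy problem for
\begin{equation}\label{sys}
\begin{cases}
\pa_t u=\Div(u\na p),\\
\pa_t p=-(-\Delta)^s p+u^\beta,
\end{cases}
\end{equation}
where $x\in\R^2$, $\beta>1$ and $\frac1\beta<s<1$. The first equation transports a density $u\ge0$ with velocity $-\na p$. The second takes the place of a pressure law: $p\geq 0$ depends on the values of $u^\beta$ at all points and all earlier times.

Without the term $\pa_tp$, the pressure would be $p=(-\Delta)^{-s}u^\beta$. For $\beta=1$ this gives the fractional porous medium flow of \cite{CV11,CSV13}, and nonlinear pressure laws are treated in \cite{BIK15}. A related model, with linear diffusion and mobility $u(1-u)$, describes phase segregation \cite{GL97}.

System \eqref{sys} was introduced by Caffarelli, Gualdani and Zamponi \cite{CGZ}, who constructed global weak solutions. For $\beta=2$ in three dimensions, decay and weak-strong uniqueness are studied in \cite{DGZ}. A version with Caputo time derivatives is considered in \cite{DGXZZ}, where the pressure equation is obtained as an inequality.

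The proof in \cite{CGZ} starts from an implicit time discretization with three regularizing terms, solved by monotone operator theory and the Leray--Schauder theorem. Four successive limits follow. In the last one, strong convergence of the density is recovered from a generalized Div-Curl lemma and a truncation argument. We replace all this by one contraction, one identity and one limit.

We write $Q_T=\R^2\times(0,T)$ and $D_hg(x,t)=g(x+h,t)-g(x,t)$. Function spaces are over $\R^2$ unless another domain is shown.

\begin{theo}\label{main}
Assume $\beta>1$ and $\frac1\beta<s<1$, and let $u_{in}\in L^1\cap L^\beta$ and $p_{in}\in L^1\cap H^1$ be nonnegative. Then there is a pair $u,p:\R^2\times[0,\infty)\to[0,\infty)$ with the following properties for each $T>0$.
\begin{enumerate}
\item[(i)] The functions and their time derivatives satisfy
\begin{gather*}
u\in L^\infty(0,T;L^1\cap L^\beta)\cap L^{\beta+1}(Q_T),\qquad
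p\in L^\infty(0,T;L^1\cap H^1)\cap L^2(0,T;H^{1+s}),\\
\pa_tu\in L^{\beta+1}\big(0,T;W^{-1,\frac{2(\beta+1)}{\beta+3}}\big),\qquad
\pa_tp\in L^{\frac{\beta+1}{\beta}}\big(0,T;(L^2\cap L^{\beta+1})'\big).
\end{gather*}
\item[(ii)] For all $\phi\in L^{\frac{\beta+1}{\beta}}\big(0,T;W^{1,\frac{2(\beta+1)}{\beta-1}}\big)$ and $\psi\in L^{\beta+1}(0,T;L^2\cap L^{\beta+1})$,
\begin{gather*}
\int_0^T\langle\pa_tu,\phi\rangle\,dt+\IQ u\na p\cdot\na\phi\,dxdt=0,\\
\int_0^T\langle\pa_tp,\psi\rangle\,dt+\IQ\big((-\Delta)^sp-u^\beta\big)\psi\,dxdt=0.
\end{gather*}
\item[(iii)] As $t\to0$, $u(t)\to u_{in}$ in $W^{-1,\frac{2(\beta+1)}{\beta+3}}$ and $p(t)\to p_{in}$ in $(L^2\cap L^{\beta+1})'$. Moreover $\IR u(t)\,dx=\IR u_{in}\,dx$ for every $t>0$.
\item[(iv)] There are $\sigma=\sigma(s,\beta)>0$ and $C>0$ such that $\|D_hu\|_{L^{\beta+1}(Q_T)}\le C|h|^\sigma$ for all $h\in\R^2$.
\end{enumerate}
\end{theo}

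Parts (i)--(iii) are Theorem 1 of \cite{CGZ}. Part (iv) is a by-product of the proof and appears to be new.

As in \cite{CGZ}, the basic bounds come from the energy
\[
H[u,p]=\IR\Big(\frac{u^\beta}{\beta-1}+\frac12|\na p|^2\Big)dx,
\]
which formally decreases at the rate $\|(-\Delta)^{s/2}\na p\|_{L^2}^2$. This controls derivatives of $p$ but none of $u$, so the difficulty is to pass to the limit in $u^\beta$. Let $D$ be either the identity or $D_h$. Differentiating $\int Du\,Dp\,dx$ in time gives, formally,
\begin{equation}\label{formal}
\IQ Du\,D(u^\beta)=\Big[\IR Du\,Dp\Big]_{0}^{T}+\IQ D(u\na p)\cdot\na Dp+\IQ Du\,(-\Delta)^sDp .
\end{equation}
The left side dominates $\iint|Du|^{\beta+1}$. On the right, $Dp$ is needed only in norms that the energy controls with room to spare. Hence \eqref{formal} bounds $u$ in $L^{\beta+1}$ when $D$ is the identity, and it transfers the regularity of $p$ to $u$ when $D=D_h$.

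The case where $D$ is the identity, together with the role of the condition $s>1/\beta$ in it, is due to \cite{CGZ}. Pairing the difference of two densities with the difference of two potentials is the uniqueness argument of Lasry and Lions for mean field games \cite{LL07}. In that setting, Graber and M\'esz\'aros \cite{GM18} derived regularity of the density from monotonicity and translations. Our approximation combines viscosity, also used in \cite{CGZ,DGXZZ}, with the saturating mobility of \cite{GL97,HP01}, which keeps the density bounded. The energy structure of viscous systems of this kind is known from chemorepulsion models \cite{GRR}. No result of these papers is used below.

Section \ref{sec:tech} contains two lemmas, on interpolation and on compactness. Theorem \ref{main} is proved in Section \ref{sec:proof}, which ends with a remark on other dimensions.

\section{Some technical results}\label{sec:tech}

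Set $A=(-\Delta)^s$. We denote by $\|\cdot\|_q$ the norm of $L^q(\R^2)$ and by $\|\cdot\|_{q,T}$ that of $L^q(Q_T)$. Let
\[
\beta'=\frac{\beta}{\beta-1},\qquad r=2+\frac2\beta,\qquad\text{so that}\qquad \frac1{\beta+1}+\frac2r=1 .
\]
The norms of the pressure needed in \eqref{formal} are collected in
\[
N(p)=\sup_{0\le t\le T}\|p(t)\|_{\beta'}+\|\na p\|_{r,T}+\|Ap\|_{2,T}.
\]
The assumption $s>1/\beta$ is used only in the next lemma.

\begin{lemma}\label{lem:int}
Suppose that $\sup_{0\le t\le T}\big(\|p(t)\|_1+\|\na p(t)\|_2\big)+\|A^{1/2}\na p\|_{2,T}\le M$. Then there are $\theta=\theta(s,\beta)>0$ and $C=C(s,\beta,T,M)$ such that
\[
\sup_{0\le t\le T}\|p(t)\|_{H^1}+\|p\|_{L^2(0,T;H^{1+s})}+N(p)\le C,\qquad N(D_hp)\le C|h|^\theta\quad(h\in\R^2).
\]
\end{lemma}

\begin{proof}
Nash's inequality $\|g\|_2^2\le C\|g\|_1\|\na g\|_2$ bounds $p(t)$ in $H^1$, and hence $p$ in $L^2(0,T;H^{1+s})$. By Plancherel's theorem, $\|D_hg\|_2\le2|h|^\gamma\|g\|_{H^\gamma}$ for $0\le\gamma\le1$. Therefore
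\begin{equation}\label{small}
\sup_t\|D_hp(t)\|_2\le C|h|,\qquad\|\na D_hp\|_{2,T}\le C|h|^s,\qquad\|AD_hp\|_{2,T}\le C|h|^{1-s}.
\end{equation}
H\"older's and Sobolev's inequalities give
\[
\|g\|_{2+2s}^{2+2s}\le\|g\|_2^{2s}\|g\|_{2/(1-s)}^2\le C\|g\|_2^{2s}\|A^{1/2}g\|_2^2 .
\]
Apply this to $g=\na p(t)$ and integrate in time. Using also the bound on $p(t)$ in $L^1\cap H^1$, we get
\begin{equation}\label{bounded}
\sup_t\|p(t)\|_q\le C_q\quad(1\le q<\infty),\qquad\|\na p\|_{2+2s,T}\le C .
\end{equation}
Now $1<\beta'<\infty$, and $2<r<2+2s$ because $s>1/\beta$. Thus $N(p)\le C$. Since $D_hp$ also satisfies \eqref{bounded}, with twice the constants, interpolation between \eqref{small} and \eqref{bounded} gives $N(D_hp)\le C|h|^\theta$ for $|h|\le1$. For $|h|>1$ use $N(D_hp)\le2N(p)$.
\end{proof}

The second lemma is a simple variant of the Aubin--Lions--Simon criterion \cite{Sim87}.

\begin{lemma}\label{lem:comp}
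Let $1<a\le q<\infty$ and $\eps_n\to0$. Suppose that $u_n\rightharpoonup u$ in $L^q(Q_T)$ and that $\pa_tu_n=\eps_n\Delta u_n+\Div F_n$, with $F_n$ bounded in $L^q(0,T;L^a)$. If
\[
\omega(\delta):=\limsup_{n\to\infty}\sup_{|h|\le\delta}\|D_hu_n\|_{q,T}\to0\qquad\text{as }\delta\to0,
\]
then $u_n\to u$ strongly in $L^q(B_R\times(0,T))$ for every $R>0$.
\end{lemma}

\begin{proof}
Let $\rho_\delta$ be a standard mollifier in $x$, supported in $B_\delta$. For fixed $\delta$, the equation and Young's convolution inequality show that $\rho_\delta*u_n$ is bounded in $W^{1,q}(Q_T)$. By Rellich's theorem it converges to $\rho_\delta*u$ in $L^q(B_R\times(0,T))$. Also $\|u_n-\rho_\delta*u_n\|_{q,T}\le\sup_{|h|\le\delta}\|D_hu_n\|_{q,T}$. Hence
\[
\limsup_{n\to\infty}\|u_n-u\|_{L^q(B_R\times(0,T))}\le\omega(\delta)+\|\rho_\delta*u-u\|_{q,T},
\]
and we let $\delta\to0$.
\end{proof}

We finally recall two textbook facts about the space
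\[
\mathcal W=L^2(0,T;H^1)\cap H^1(0,T;H^{-1})\subset C([0,T];L^2).
\]
First, let $L=-\eps\Delta$ or $L=-\eps\Delta+A$, with $\eps>0$. If $v(0)\in L^2$ and $g\in L^2(0,T;H^{-1})$, then Duhamel's formula gives a solution $v\in\mathcal W$ of $\pa_tv+Lv=g$. Second, if $v\in\mathcal W$ and $e\in C^1(\R)$ has a Lipschitz derivative, with $e(0)=e'(0)=0$, then
\begin{equation}\label{chain}
\IR e(v(t))\,dx-\IR e(v(0))\,dx=\int_0^t\langle\pa_tv,e'(v)\rangle\,d\tau\qquad(0\le t\le T).
\end{equation}
Polarizing the case $e(z)=z^2$ gives the product rule for $\int vw\,dx$ with $v,w\in\mathcal W$.

\section{Proof of the main theorem}\label{sec:proof}

Let $G_t$ be the heat kernel. For $0<\eps<1$ define the mobility
\[
m(z)=m_\eps(z)=z_+(1-\eps z)_+ .
\]
It is bounded and $1$-Lipschitz, vanishes outside $(0,1/\eps)$, and satisfies $0\le m(z)\le z_+$. The approximate problem is
\begin{equation}\label{app}
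\begin{cases}
\pa_tu=\eps\Delta u+\Div(m(u)\na p),\qquad& u(0)=u_0:=\min\{u_{in},\frac1{2\eps}\},\\[2pt]
\pa_tp=\eps\Delta p-Ap+u^\beta,& p(0)=p_0:=G_\eps*p_{in}.
\end{cases}
\end{equation}
We solve \eqref{app}, prove bounds that are uniform in $\eps$, and let $\eps\to0$.

\subsection{Existence for (\ref{app})}

In this subsection constants may depend on $\eps$, $T$ and the data. We first replace $u^\beta$ by $f(u)$, where $f(z)=\min\{z_+,1/\eps\}^\beta$ is bounded and Lipschitz.

The kernel of $e^{-tA}$ is a probability density (see e.g.\ \cite{BG60}). Its convolution with $G_{\eps t}$ is the kernel $K_t$ of $e^{t(\eps\Delta-A)}$. Thus $K_t$ is a probability density too, and
\[
\|\na K_t\|_1\le\|\na G_{\eps t}\|_1\le Ct^{-1/2}.
\]
Give $X=C([0,T];L^1)$ the norm $\|v\|_X=\sup_te^{-\lambda t}\|v(t)\|_1$, with $\lambda\ge1$. For $v\in X$ set
\begin{align}
p_v(t)&=K_t*p_0+\int_0^tK_{t-\tau}*f(v(\tau))\,d\tau,\label{duh.p}\\
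\Phi v(t)&=G_{\eps t}*u_0+\int_0^t\Div\big(G_{\eps(t-\tau)}*(m(v)\na p_v)(\tau)\big)\,d\tau.\label{duh.u}
\end{align}
Since $f$ and $\na p_0$ are bounded, $|\na p_v|\le C$ on $Q_T$, with $C$ independent of $v$. In particular $\Phi$ maps $X$ into $X$. From $\int_0^t(t-\tau)^{-1/2}e^{\lambda\tau}d\tau\le\sqrt{\pi/\lambda}\,e^{\lambda t}$ we obtain $\|\na p_v-\na p_w\|_X\le C\|v-w\|_X$, and then
\[
\|\Phi v-\Phi w\|_X\le\frac{C}{\sqrt\lambda}\big\|(m(v)-m(w))\na p_v+m(w)(\na p_v-\na p_w)\big\|_X\le\frac{C}{\sqrt\lambda}\|v-w\|_X,
\]
with constants independent of $\lambda$. For large $\lambda$, therefore, $\Phi$ has a unique fixed point $u$. Put $p=p_u$. By uniqueness, the pairs obtained for different $T$ define a single pair on $[0,\infty)$.

The functions $f(u)$ and $m(u)\na p$ are bounded and integrable on $Q_T$, so they lie in $L^2(Q_T)$. As $u_0\in L^2$ and $p_0\in H^1$, it follows that $u$, $p$ and $\na p$ belong to $\mathcal W$.

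Test the equation for $u$ with $\min\{u,0\}$ and with $(u-1/\eps)_+$. The drift term drops out, because $m(u)=0$ wherever these functions are nonzero. Their $L^2$ norms are thus nonincreasing, and they vanish at $t=0$. Hence $0\le u\le1/\eps$, so $f(u)=u^\beta$ and $(u,p)$ solves \eqref{app}. Finally, \eqref{duh.p} shows that $p\ge0$, and integrating \eqref{duh.p} and \eqref{duh.u} over $\R^2$ gives
\begin{equation}\label{mass}
\|u(t)\|_1=\|u_0\|_1\le\|u_{in}\|_1,\qquad\|p(t)\|_1=\|p_{in}\|_1+\int_0^t\|u\|_\beta^\beta\,d\tau .
\end{equation}

\subsection{The energy inequality}

For $\delta>0$ define $e_\delta\in C^2([0,1/\eps])$ by
\[
e_\delta(0)=e_\delta'(0)=0,\qquad e_\delta''(z)=\frac{\beta z^{\beta-1}}{m(z)+\delta}.
\]
Apply \eqref{chain} to $u$ and $e_\delta$. The viscous term has a favorable sign, so
\[
\IR e_\delta(u(t))\,dx\le\IR e_\delta(u_0)\,dx-\iint_{Q_t}\frac{m(u)}{m(u)+\delta}\,\na u^\beta\cdot\na p\,dxd\tau .
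\]
Since $m(z)\le z$, we have $\liminf_{\delta\to0}e_\delta(z)\ge z^\beta/(\beta-1)$. Since $m(z)\ge z/2$ on $[0,\frac1{2\eps}]$, we have $e_\delta(u_0)\le2u_{in}^\beta/(\beta-1)$. Moreover $\na u^\beta\in L^2(Q_T)$, and it vanishes a.e.\ on the set $\{m(u)=0\}=\{u=0\}\cup\{u=1/\eps\}$. Fatou's lemma and dominated convergence now give
\[
\frac{\|u(t)\|_\beta^\beta}{\beta-1}\le\frac{2\|u_{in}\|_\beta^\beta}{\beta-1}-\iint_{Q_t}\na u^\beta\cdot\na p\,dxd\tau .
\]
Testing the equation for $p$ with $-\Delta p$ gives
\[
\frac12\|\na p(t)\|_2^2+\|A^{1/2}\na p\|_{2,t}^2+\eps\|\Delta p\|_{2,t}^2=\frac12\|\na p_0\|_2^2+\iint_{Q_t}\na u^\beta\cdot\na p\,dxd\tau .
\]
Adding the two and using $\|\na p_0\|_2\le\|\na p_{in}\|_2$, we obtain, for every $t\ge0$,
\begin{equation}\label{energy}
H[u(t),p(t)]+\|A^{1/2}\na p\|_{2,t}^2+\eps\|\Delta p\|_{2,t}^2\le2H[u_{in},p_{in}].
\end{equation}

From now on $C$ depends only on $s$, $\beta$, $T$ and the data. By \eqref{mass} and \eqref{energy}, Lemma \ref{lem:int} applies to $p$ with $M$ independent of $\eps$.

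\subsection{Estimates for the density}

Let $D$ be the identity or $D_h$. In both cases $D$ commutes with derivatives and with $A$, and has norm at most $2$ on every $L^q$. Put $F=m(u)\na p$. The functions $Du,Dp\in\mathcal W$ solve
\[
\pa_tDu=\eps\Delta Du+\Div DF,\qquad\pa_tDp=\eps\Delta Dp-ADp+D(u^\beta).
\]
The product rule for $\int Du\,Dp\,dx$ yields the counterpart of \eqref{formal}:
\begin{equation}\label{key}
\IQ Du\,D(u^\beta)=\Big[\IR Du\,Dp\Big]_0^T+\IQ DF\cdot\na Dp+\IQ Du\,(ADp-2\eps\Delta Dp).
\end{equation}
For $y,z\ge0$ we have $(y-z)(y^\beta-z^\beta)\ge|y-z|^{\beta+1}$. Hence the left side is at least $\|Du\|_{\beta+1,T}^{\beta+1}$. By H\"older's inequality and $|F|\le u|\na p|$, the right side is at most
\begin{multline*}
4\sup_t\|u(t)\|_\beta\,\sup_t\|Dp(t)\|_{\beta'}+2\|u\|_{\beta+1,T}\|\na p\|_{r,T}\|\na Dp\|_{r,T}\\
+2\|u\|_{2,T}\big(\|ADp\|_{2,T}+4\eps\|\Delta p\|_{2,T}\big).
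\end{multline*}
By \eqref{energy} and Lemma \ref{lem:int}, the quantities $\|u(t)\|_\beta$, $\|\na p\|_{r,T}$ and $\sqrt\eps\|\Delta p\|_{2,T}$ are bounded by $C$. By interpolation and \eqref{mass}, $\|u\|_{2,T}\le C+\|u\|_{\beta+1,T}$. Therefore
\begin{equation}\label{transfer}
\|Du\|_{\beta+1,T}^{\beta+1}\le C\big(1+\|u\|_{\beta+1,T}\big)\big(N(Dp)+\sqrt\eps\big).
\end{equation}
Note that $\|u\|_{\beta+1,T}$ is finite, because $u$ is bounded and integrable. We use \eqref{transfer} and Lemma \ref{lem:int} first with $D$ the identity, and then with $D=D_h$. This gives
\begin{equation}\label{dens}
\|u\|_{\beta+1,T}\le C,\qquad\|D_hu\|_{\beta+1,T}^{\beta+1}\le C\big(|h|^\theta+\sqrt\eps\big).
\end{equation}

\subsection{The limit \texorpdfstring{$\eps\to0$}{epsilon to 0}}

By \eqref{dens}, Lemma \ref{lem:int} and a diagonal argument in $T$, there is a sequence $\eps_n\to0$ along which the solutions $(u_n,p_n)$ of \eqref{app} satisfy, for every $T$,
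\[
u_n\rightharpoonup u\quad\text{in }L^{\beta+1}(Q_T),\qquad p_n\rightharpoonup p\quad\text{in }L^2(0,T;H^{1+s}).
\]
The limits are nonnegative and inherit the uniform bounds. This proves the first line of (i). It also proves (iv), with $\sigma=\theta/(\beta+1)$.

Let $a=\frac{2(\beta+1)}{\beta+3}$, so that $\frac1a=\frac1{\beta+1}+\frac12$ and $1<a<\beta$. The fluxes $F_n=m_{\eps_n}(u_n)\na p_n$ satisfy $\|F_n(t)\|_a\le\|u_n(t)\|_{\beta+1}\|\na p_n(t)\|_2$, so they are bounded in $L^{\beta+1}(0,T;L^a)$. By \eqref{dens} and Lemma \ref{lem:comp},
\[
u_n\to u\quad\text{strongly in }L^{\beta+1}(B_R\times(0,T))\quad\text{for all }R,T>0.
\]
Hence $u_n^\beta\to u^\beta$ in $L^1(B_R\times(0,T))$. Moreover $m_{\eps_n}(u_n)\to u$ in $L^2(B_R\times(0,T))$, because
\[
|m_{\eps_n}(u_n)-u|\le|u_n-u|+|m_{\eps_n}(u)-u|
\]
and the last term tends to zero by dominated convergence. On the other hand, $\na p_n\rightharpoonup\na p$ and $Ap_n\rightharpoonup Ap$ in $L^2(Q_T)$. The viscous terms tend to zero against test functions, and the initial data converge in $L^1$. Thus, for all $\phi\in C_c^\infty(\R^2\times[0,T))$,
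\begin{gather*}
\IQ\big(u\,\pa_t\phi-u\na p\cdot\na\phi\big)\,dxdt+\IR u_{in}\phi(0)\,dx=0,\\
\IQ\big(p\,\pa_t\phi+(u^\beta-Ap)\phi\big)\,dxdt+\IR p_{in}\phi(0)\,dx=0 .
\end{gather*}
After a change on a null set of times, this means that for every $t\ge0$
\begin{equation}\label{integral}
u(t)=u_{in}+\int_0^t\Div(u\na p)\,d\tau,\qquad p(t)=p_{in}+\int_0^t(u^\beta-Ap)\,d\tau .
\end{equation}

Here $u_{in}\in L^a$ and $u\na p\in L^{\beta+1}(0,T;L^a)$. So the first identity holds in $W^{-1,a}$, the dual of $W^{1,\frac{2(\beta+1)}{\beta-1}}$, with integrand in $L^{\beta+1}(0,T;W^{-1,a})$. Likewise $p_{in}\in L^2$, $u^\beta\in L^{\frac{\beta+1}\beta}(Q_T)$ and $Ap\in L^2(Q_T)$. So the second identity holds in $(L^2\cap L^{\beta+1})'$, with integrand in $L^{\frac{\beta+1}\beta}(0,T;(L^2\cap L^{\beta+1})')$. This proves the second line of (i), the weak formulation (ii), and the initial conditions in (iii).

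By the continuity in \eqref{integral} and weak compactness in $L^\beta$ and $H^1$, nonnegativity and the bounds on $u(t)$ in $L^1\cap L^\beta$ and on $p(t)$ in $L^1\cap H^1$ hold for every $t$. Finally, take $\eta\in C_c^\infty(\R^2)$ with $\eta(0)=1$. Then \eqref{integral} gives
\[
\Big|\IR(u(t)-u_{in})\,\eta(x/R)\,dx\Big|\le\frac{\|\na\eta\|_\infty}{R}\,\|u\|_{2,t}\|\na p\|_{2,t}.
\]
Letting $R\to\infty$ shows that the mass is conserved. Theorem \ref{main} is proved. \qed

\begin{remark}
The theorem holds in $\R^d$ for every $d\ge1$, provided $\beta>1$ and $\frac d{2\beta}<s<1$. Indeed, the dimension matters only in Lemma \ref{lem:int}, where Nash's inequality is available for all $d$. In \eqref{bounded}, the Gagliardo--Nirenberg inequality
\[
\|g\|_{2+4s/d}^{2+4s/d}\le C\|g\|_2^{4s/d}\|A^{1/2}g\|_2^2
\]
replaces $2+2s$ by $2+4s/d$, which exceeds $r$ exactly when $s>\frac d{2\beta}$. For $d\ge3$ the range of $q$ becomes $1\le q\le\frac{2d}{d-2}$, and $\beta'$ lies in its interior because $\beta>d/2$. The case $d=3$, $\beta=2$, $s\ge3/4$ was considered in an earlier version of \cite{CGZ}; see \cite[Theorem 3]{DGZ}.
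\end{remark}

\end{document}
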